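\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\title[The Nekrasov--Okounkov polynomials]{The Nekrasov--Okounkov polynomials are ultra-log-concave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Nekrasov--Okounkov polynomials $Q_n(z)=\sum_k A_{n,k}z^k$ are given by
$$\sum_{n\ge 0}Q_n(z)q^n=\prod_{m=1}^\infty(1-q^m)^{-z-1}.$$
We prove that $A_{n,k}/\binom nk$ is log-concave in $k$ for every $n\ge1$. In particular every $Q_n(z)$ is log-concave and unimodal, which settles the conjecture of Amdeberhan and of Heim and Neuhauser. Our argument treats all $n>1000$, and the remaining cases are a published computation of Heim and Neuhauser. We also show that $A_{n,k}$ is log-concave in $n$ for all $n>1000$ and all $k$.
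\end{abstract}
\maketitle

\section{Introduction}
For a partition $\lambda$, let $|\lambda|$ be its size and $\mathcal H(\lambda)$ its multiset of hook lengths. The Nekrasov--Okounkov polynomials are
$$Q_n(z)=\sum_{|\lambda|=n}\ \prod_{h\in\mathcal H(\lambda)}\Big(1+\frac z{h^2}\Big)=\sum_{k=0}^nA_{n,k}z^k .$$
They take their name from the hook length formula of \cite{NO06} (see also \cite{Han,Westbury}),
\begin{equation}\label{eq:NO}
\sum_{n=0}^\infty Q_n(z)q^n=\prod_{m=1}^\infty(1-q^m)^{-z-1}.
\end{equation}
The polynomial $Q_n(z)$ is called \emph{unimodal} if its coefficients weakly increase and then weakly decrease, \emph{log-concave} if $A_{n,k}^2\ge A_{n,k-1}A_{n,k+1}$ for $1\le k\le n-1$, and \emph{ultra-log-concave} if the sequence $A_{n,k}/\binom nk$ is log-concave. As the coefficients are positive, each property implies the one before it.

Amdeberhan \cite{Am} conjectured that $Q_n(z)$ is unimodal, and even real-rooted. Heim and Neuhauser \cite{HN19} found that $Q_{10}(z)$ has non-real roots. They upheld the unimodality conjecture, which is now usually named after them, together with its strengthening to log-concavity. By computer they established ultra-log-concavity for $n\le1000$ \cite[Section 4]{HN19} and log-concavity for $n\le1500$ \cite{HN21}.

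For $n$ sufficiently large, Hong and Zhang \cite{HZ} proved that $A_{n,k}$ is log-concave in $k$ for $k\ll n^{1/6}/\log n$ and decreasing for $k\gg\sqrt n\log n$. They reduced the intermediate range to a conjecture on powers of a power series. Zhang \cite{Zhang} proved that conjecture, and so obtained unimodality for all sufficiently large $n$. No explicit threshold is given there, and this route yields log-concavity only when $k\ll n^{2/3}$.

Log-concavity of $Q_n(z)$ would follow from that of the D'Arcais polynomials $Q_n(z-1)$, for which there are asymptotic results of Tripathi \cite{Tripathi} and Abdesselam \cite{Abd} in particular ranges of $k$. However, Starr \cite{Starr} showed that the D'Arcais polynomials are not always log-concave (see also \cite{CHS}).

In this paper we prove the conjecture in full, in its ultra-log-concave form.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $1\le k\le n-1$, we have
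\begin{equation}\label{eq:ulc}
A_{n,k}^2\ge\Big(1+\frac1k\Big)\Big(1+\frac1{n-k}\Big)A_{n,k-1}A_{n,k+1}.
\end{equation}
Thus $Q_n(z)$ is ultra-log-concave, log-concave and unimodal for every $n\ge1$.
\end{theorem}

\begin{remark}
We prove \eqref{eq:ulc}, with strict inequality, for all $n>1000$. The numerical constants in the proof can be checked with a pocket calculator. For $n\le1000$, inequality \eqref{eq:ulc} is exactly the theorem in \cite[Section 4]{HN19}, which we cite and have not recomputed.
\end{remark}

\begin{remark}
The inequalities \eqref{eq:ulc} are Newton's inequalities, which real-rootedness would have implied. For $k=n-1$ the ratio of the two sides tends to $1$ as $n\to\infty$.
\end{remark}

On numerical grounds, Hong and Zhang \cite[Section 2.3]{HZ} also suggested that $A_{n,k}$ is log-concave in $n$ for each $k\ge2$. Our estimates prove this outside a finite set of pairs $(n,k)$.

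\begin{theorem}\label{thm:vertical}
For all $n>1000$ and $0\le k\le n$, we have $A_{n,k}^2>A_{n-1,k}A_{n+1,k}$.
\end{theorem}

Here and below, coefficients with out-of-range subscripts are $0$. The case $k=0$ is the known log-concavity of the partition function \cite{DP}.

Let $\sigma_s(a)=\sum_{d\mid a}d^s$ and
$$f(q)=\sum_{a\ge1}\sigma_{-1}(a)q^a=\sum_{d\ge1}\frac1d\,\frac{q^d}{1-q^d}=-\sum_{m\ge1}\log(1-q^m).$$
As in \cite{HZ}, we start from the following consequence of \eqref{eq:NO}:
\begin{equation}\label{eq:B}
B_{n,k}:=k!\,A_{n,k}=[q^n]\,f(q)^ke^{f(q)}.
\end{equation}
The strict form of \eqref{eq:ulc} then reads
\begin{equation}\label{eq:goal}
B_{n,k}^2>\Big(1+\frac1m\Big)B_{n,k-1}B_{n,k+1},\qquad m=n-k.
\end{equation}
Section \ref{sec:large} proves \eqref{eq:goal} for $k-1\ge10n/13$ by an elementary induction. Section \ref{sec:small} proves it for $k-1<10n/13$ by a saddle point estimate that is uniform in $k$. Theorem \ref{thm:vertical} is deduced in Section \ref{sec:vertical}.

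\section{Proof of Theorem \ref{thm:main} for large $k$}\label{sec:large}
Hong and Zhang \cite{HZ} pass from log-concavity in $n$ to log-concavity in $k$ by convolving once and twice with $\sigma_{-1}$. We use the same device, but the factor $1+1/m$ in \eqref{eq:goal} calls for a quantitative form of log-concavity in $n$. We bound the coefficients of a recursion in Lemma \ref{lem:coeff}, and derive this quantitative form in Lemma \ref{lem:ratio}.

\subsection{A recursive formula}
Fix an integer $j\ge770$, and write
$$g(q)=\frac{f(q)}q=1+\tfrac32q+\tfrac43q^2+\tfrac74q^3+\tfrac65q^4+2q^5+\tfrac87q^6+\cdots,\qquad \frac{qg'(q)}{g(q)}=\sum_{l\ge1}\gamma_lq^l.$$
Let $b_i=B_{j+i,j}=[q^i]\,g^je^f$, which is positive for $i\ge0$. Logarithmic differentiation of $g^je^f$ gives
\begin{equation}\label{eq:rec}
i\,b_i=j\sum_{l\ge1}c_l\,b_{i-l},\qquad c_l=\gamma_l+\frac{\sigma_1(l)}j.
\end{equation}
Put $c_l^{\pm}=\max(\pm c_l,0)$ and $S_\pm=\sum_{l\ge2}(l-1)\,c_l^\pm\,5^{2-l}$.

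\begin{lemma}\label{lem:coeff}
We have $c_1>\frac32$, $c_2>\frac5{12}$, $c_3>0$, $S_+<1.84$ and $S_-<\frac12$.
\end{lemma}
\begin{proof}
Division of power series gives
$$(\gamma_1,\dots,\gamma_6)=\Big(\frac32,\ \frac5{12},\ \frac{21}8,\ -\frac{1669}{720},\ \frac{715}{96},\ -\frac{563537}{60480}\Big).$$
We claim that $|\gamma_l-1|\le2^{l-2}$ for all $l$. This is visible for $l\le4$. Write $(1-q)g(q)=1+\sum_{l\ge1}d_lq^l$, so that
$$\gamma_l-1=l\,d_l-\sum_{i=1}^{l-1}d_i(\gamma_{l-i}-1).$$
The numbers $|d_1|,\dots,|d_6|$ are $\frac12,\frac16,\frac5{12},\frac{11}{20},\frac45,\frac67$. For $l\ge7$ we have $|d_l|\le\frac12+\dots+\frac1{l+1}\le\frac l4$. Hence $\sum_i|d_i|2^{-i}<\frac12$, and $l|d_l|\le2^{l-3}$ for $l\ge5$. The claim follows by induction.

Using the claim for $l\ge7$, together with $\sigma_1(l)\le\binom{l+1}2$, we obtain
\begin{align*}
S_+&\le\gamma_2+\frac{2\gamma_3}5+\frac{4\gamma_5}{125}+\sum_{l\ge7}(l-1)\frac{2^{l-2}+1}{5^{l-2}}+\frac3{770}\Big(\frac54\Big)^4<1.706+0.117+0.010,\\
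S_-&\le\frac{3|\gamma_4|}{25}+\frac{5|\gamma_6|}{625}+\sum_{l\ge7}(l-1)\Big(\frac25\Big)^{l-2}<0.279+0.075+0.114.\qedhere
\end{align*}
\end{proof}

\subsection{Ratios of consecutive coefficients}
Let $\rho_i=b_{i-1}/b_i$ for $i\ge1$, and $\rho_i=0$ for $i\le0$.

\begin{lemma}\label{lem:ratio}
For $j\ge770$ and $1\le i\le0.3j$, we have
$$\rho_{i-1}<\rho_i\le\frac15\qquad\text{and}\qquad\frac{\rho_{i-1}}{\rho_i}\le\frac{i-1+\frac43\rho_{i-1}}i.$$
\end{lemma}
\begin{proof}
Let $y_i=i/(j\rho_i)$, and let $P_{i,l}=\rho_i\rho_{i-1}\cdots\rho_{i-l+2}$, a product of $l-1$ factors. Then \eqref{eq:rec} becomes
\begin{equation}\label{eq:y}
y_{i+1}=c_1+\sum_{l\ge2}c_lP_{i,l}\qquad(i\ge0).
\end{equation}
We prove the lemma by induction on $i$, together with the bound $\rho_i-\rho_{i-1}\le5/(7j)$. The case $i=1$ holds because $\rho_1=1/(jc_1)<2/(3j)$.

Suppose that these statements hold up to $i$, and that $i+1\le0.3j$. We have $P_{i,2}=\rho_i$ and $P_{i,l}\le5^{2-l}\rho_i$, while $c_l^-=0$ for $l\le3$. Thus
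$$y_{i+1}\ge\tfrac32+\rho_i\big(\tfrac5{12}-\tfrac13S_-\big)\ge\tfrac32,$$
and so $\rho_{i+1}\le\frac15$. Changing one factor at a time, we also find
$$0\le P_{i,l}-P_{i-1,l}\le(l-1)\,5^{2-l}\cdot\frac5{7j}.$$
By \eqref{eq:y} and Lemma \ref{lem:coeff}, the number $\delta=j(y_{i+1}-y_i)$ therefore satisfies
$$-\tfrac5{14}\le-\tfrac57S_-\le\delta\le\tfrac57S_+\le\tfrac43.$$
Since $j\rho_iy_{i+1}=i+\delta\rho_i$, we have
$$\frac{\rho_i}{\rho_{i+1}}=\frac{i+\delta\rho_i}{i+1},\qquad\rho_{i+1}-\rho_i=\frac{1-\delta\rho_i}{jy_{i+1}}.$$
The first identity gives the required bound on $\rho_i/\rho_{i+1}$. In the second, the numerator lies in $[\frac{11}{15},\frac{15}{14}]$, so $0<\rho_{i+1}-\rho_i\le5/(7j)$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $n>1000$ and $k-1\ge10n/13$}
Take $j=k-1$ and $M=n-j=m+1$. Then $j\ge770$ and $2\le M\le0.3j$. By \eqref{eq:B},
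$$B_{n,k-1}=b_M,\qquad B_{n,k}=\sum_{a=1}^M\sigma_{-1}(a)b_{M-a},\qquad B_{n,k+1}=\sum_{a,a'=1}^M\sigma_{-1}(a)\sigma_{-1}(a')b_{M-a-a'}.$$
It follows that
$$mB_{n,k}^2-(m+1)B_{n,k-1}B_{n,k+1}=\sum_{a,a'=1}^M\sigma_{-1}(a)\sigma_{-1}(a')\,b_{M-a}b_{M-a'}\,T_{a,a'},$$
where
$$T_{a,a'}=T_{a',a}=m-(m+1)\frac{b_Mb_{M-a-a'}}{b_{M-a}b_{M-a'}}=m-(m+1)\prod_{i=0}^{a'-1}\frac{\rho_{M-a-i}}{\rho_{M-i}}.$$
Lemma \ref{lem:ratio} gives $T_{1,1}\ge-\frac43\rho_m$. It also shows that each factor of the product is at most $1$, so for $a\ge2$ we get
$$T_{a,a'}\ge m-(m+1)\frac{\rho_{m-1}}{\rho_{m+1}}\ge m-\frac{(m-1+\frac4{15})(m+\frac4{15})}m\ge\frac7{15}.$$
Thus only the term $(1,1)$ can be negative. Keeping it and the terms $(1,2)$ and $(2,1)$, we conclude that
$$mB_{n,k}^2-(m+1)B_{n,k-1}B_{n,k+1}\ge\Big(-\frac43+2\cdot\frac32\cdot\frac7{15}\Big)b_mb_{m-1}>0.$$
This is \eqref{eq:goal}.\qed

\section{Proof of Theorem \ref{thm:main} for the remaining $k$}\label{sec:small}
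In this section we reduce \eqref{eq:goal} to the positivity of one Cauchy integral. Proving log-concavity through the sign of such an integral is the method of Odlyzko and Richmond \cite{OR}, which Zhang \cite{Zhang} applied to the powers of $f$. From \cite{Zhang} we also take the idea of bounding $f$ away from the positive axis by splitting off a geometric series. Unlike \cite{Zhang}, we keep the factor $e^f$ in the integral and take the second difference in $k$. The factor $e^f$ concentrates the integral even when $k$ is bounded.

Lemmas \ref{lem:ram}--\ref{lem:moments} bound the derivatives of $f$, using modularity. Lemmas \ref{lem:pointwise}--\ref{lem:integral} turn these bounds into an estimate for the integral.

\subsection{Inequalities for the derivatives of $f$}
Let $r=e^{-t}$ with $t>0$, and let $D=r\frac d{dr}=-\frac d{dt}$. Define
$$F_i=D^if(r)=\sum_{a\ge1}a^i\sigma_{-1}(a)r^a,\qquad\mu=\frac{F_1}{F_0},\qquad\kappa=\frac{F_2}{F_1},\qquad L=\frac1t+\frac18.$$

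\begin{lemma}\label{lem:ram}
For all $t>0$, we have $2F_1F_3\le3F_2^2-F_1^2$ and $\kappa\le2\mu-1$.
\end{lemma}
\begin{proof}
Ramanujan's differential equations \cite{Ram} for the Eisenstein series are
$$DE_2=\frac{E_2^2-E_4}{12},\qquad DE_4=\frac{E_2E_4-E_6}3,\qquad DE_6=\frac{E_2E_6-E_4^2}2,$$
where $E_2=1-24F_1$ and $E_4=1+240\sum_{a\ge1}\sigma_3(a)r^a$. Eliminating $E_4$ and $E_6$ gives Chazy's equation $2D^3E_2=2E_2D^2E_2-3(DE_2)^2$. The first of Ramanujan's equations and Chazy's equation say that
$$12F_1^2=\sum_{a\ge1}\big(5\sigma_3(a)+(1-6a)\sigma_1(a)\big)r^a,\qquad12(3F_2^2-2F_1F_3)=F_4-F_3.$$
Hence
$$12(3F_2^2-2F_1F_3-F_1^2)=\sum_{a\ge1}\big((a^3-a^2+6a-1)\sigma_1(a)-5\sigma_3(a)\big)r^a.$$
The first four coefficients are $0,0,0,132$. For $a\ge5$ we use $\sigma_3(a)\le a^2\sigma_1(a)$, which shows that the coefficient is at least $(a-1)(a^2-5a+1)\sigma_1(a)>0$. This proves the first inequality. It implies that
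$$D\Big(\frac{2F_1^2}{F_1+F_2}-F_0\Big)=\frac{F_1(3F_2^2-2F_1F_3-F_1^2)}{(F_1+F_2)^2}\ge0.$$
The function being differentiated tends to $0$ as $r\to0$, so it is non-negative. This is the second inequality.
\end{proof}

From now on we assume that $0<t\le7/4$, so that $L\ge39/56$.

\begin{lemma}\label{lem:modular}
For $0<t\le7/4$, we have
\begin{enumerate}
\item $\zeta(2)L^2-L\le F_1\le\zeta(2)L^2$;
\item $2L+0.05\le\kappa\le2.3L$;
\item $F_4\le12L^2F_2$;
\item $F_1^2F_4\le4F_1F_2F_3-3F_2^3$;
\item $F_2-F_1\le\frac{10}3\,r^2(1-r)^{-3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The transformation law of the Dedekind eta function \cite[Theorem 3.1]{Apostol} gives
$$f(e^{-t})=\frac{\pi^2}{6t}+\frac12\log\frac t{2\pi}-\frac t{24}+f(e^{-4\pi^2/t}).$$
Put $\beta=3/\pi^2=0.30396\ldots$, $x=\beta t<0.532$ and $G_i=t^{i+1}F_i/\zeta(2)$. Differentiating, we get
\begin{equation}\label{eq:G}
G_1=1-x+\frac{xt}{12}+\epsilon_1,\quad G_2=2-x+\epsilon_2,\quad G_3=6-2x+\epsilon_3,\quad G_4=24-6x+\epsilon_4,
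\end{equation}
where $\epsilon_i=2x\,t^iD^if(e^{-4\pi^2/t})$. For $y=4\pi^2a/t\ge22.5a$ and $i=1,2,3,4$, the quantity $e^y|t^iD^ie^{-y}|$ equals
$$y,\qquad y^2-2y,\qquad y^3-6y^2+6y,\qquad y^4-12y^3+36y^2-24y$$
respectively, and each of these is at most $y^4$. Therefore
$$|\epsilon_i|\le2x\sum_{a\ge1}\sigma_{-1}(a)(22.5a)^4e^{-22.5a}\le10^{-4}x.$$
The \emph{main part} of an expression in the $G_i$ will mean its value when all $\epsilon_i$ are replaced by $0$.

(1) Up to an error of at most $10^{-4}L$, we have
\begin{equation}\label{eq:F1}
F_1\approx\frac{\zeta(2)}{t^2}-\frac1{2t}+\frac1{24}=\zeta(2)L^2-(0.911\ldots)L+0.129\ldots.
\end{equation}

(2) We must show that $(2+0.3t)G_1\le G_2\le2.3(1+t/8)G_1$. The main part of $G_2-(2+0.3t)G_1$ is
$$(\beta-0.3)t+xt\Big(\frac2{15}-\frac t{40}\Big)\ge0.003t.$$
The main part of $2.3(1+t/8)G_1-G_2$ is at least $0.3-0.108t-0.03t^2\ge0.019$. In both cases the error is less than $0.0002t$.

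(3) The main part of $12(1+t/8)^2G_2-G_4$ is at least
$$(12+3t)(2-x)-24+6x=t(6-3x-6\beta)\ge2t,$$
and the error is less than $0.001t$.

(4) Put $c=xt/12=\pi^2x^2/36$. The main part of $4G_1G_2G_3-3G_2^3-G_1^2G_4$ is
\begin{align*}
2x-6x^2+x^3+c(20x-4x^2)-c^2(24-6x)&\ge x(2-6x+6.48x^2-2.91x^3)\\
&\ge x(2-6x+4.9x^2)\ge0.16x.
\end{align*}
Both $G_i$ and its main part lie in $[0,i!]$. On this box the four partial derivatives of our expression are bounded in absolute value by $48,36,8,1$. So the error is less than $0.01x$.

(5) Let $H(t)=e^{-t/2-t^2/8}$. Since $\sinh y\le ye^{y^2/6}$ for $y\ge0$, we have
$$\frac{r^2}{(1-r)^3}=\frac{e^{-t/2}}{(2\sinh(t/2))^3}\ge\frac{H(t)}{t^3}.$$
The main part of $(G_2-tG_1)/2$ is
$$K(t)=1-\frac t2-\frac{\beta t}2\Big(1-t+\frac{t^2}{12}\Big).$$
For $t\le1$ we have $K(t)\le1-t/2\le H(t)$. On $[1,7/4]$ the function $K$ is convex, with endpoint values less than $0.49$ and $0.26$. As $e^{-y}\ge(2-y)/e$, the function $H$ is bounded below by the concave function $(2-t/2-t^2/8)/e$, whose endpoint values exceed $0.50$ and $0.27$. So $K\le H$ throughout. The error is less than $10^{-4}<0.001H(t)$. Hence $F_2-F_1\le2.002\,\zeta(2)H(t)/t^3$, and $2.002\,\zeta(2)<10/3$.
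\end{proof}

Let $X$ be a random variable with $\Pr(X=a)=\sigma_{-1}(a)r^a/F_0$ for $a\ge1$, and let $X'$ be an independent copy. The mean of $X$ is $\mu$, and its variance is $\tau^2:=\mu(\kappa-\mu)$.

\begin{lemma}\label{lem:moments}
For $0<t\le7/4$, we have
\begin{enumerate}
\item $0.3\mu(\kappa-1)\le\tau^2\le\mu(\mu-1)$ and $\tau^2\le\kappa^2/4\le\frac43L^2$;
\item $F_0\tau^2\le\frac53\,r^2(1-r)^{-3}$ and $F_2\le\frac53\,r(1+r)(1-r)^{-3}$;
\item $\E(X-X')^4\le24L^2\tau^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The upper bounds follow from $\kappa\le2\mu-1$ and $\kappa\le2.3L$. For the lower bound, $\sigma_{-1}\ge1$ and Lemma \ref{lem:modular}(5) give
$$F_0\tau^2\ge\min_{y}\sum_{a\ge1}(a-y)^2r^a=\frac{r^2}{(1-r)^3}\ge0.3(F_2-F_1).$$

(2) By Lemma \ref{lem:ram} we have $F_0\tau^2=F_1(\kappa-\mu)\le(F_2-F_1)/2$. Moreover,
$$F_1=\sum_{d\ge1}\frac1{4\sinh^2(dt/2)}\le\frac{\zeta(2)}{4\sinh^2(t/2)}\le\frac53\,\frac r{(1-r)^2}.$$
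Both claims now follow from Lemma \ref{lem:modular}(5).

(3) By parts (4) and (3) of Lemma \ref{lem:modular},
\[\E(X-X')^4=\frac{2(F_0F_4-4F_1F_3+3F_2^2)}{F_0^2}\le\frac{2F_4}{F_2}\cdot\frac{F_0F_2-F_1^2}{F_0^2}\le24L^2\tau^2.\qedhere\]
\end{proof}

\subsection{An estimate for the Cauchy integral}
Let $\varphi(\theta)=f(re^{\ii\theta})/F_0$ be the characteristic function of $X$. For an integer $j\ge0$, put
$$\Psi(\theta)=\varphi(\theta)^j\exp\big(F_0(\varphi(\theta)-1)-\ii(j\mu+F_1)\theta\big),\qquad V=j\tau^2+F_2.$$
We use the rescaled quantities $u=L\theta$ and $v=V/L^2$.

We will twice need the following standard bounds. Let $Z$ be a real random variable with mean $0$ and variance $s$, and suppose that $su^2<2$. The inequalities $\cos y\ge1-y^2/2$ and $|\sin y-y|\le|y|^3/6$ give
\begin{equation}\label{eq:cf}
|\E e^{\ii uZ}|^2\ge1-su^2,\qquad|\arg\E e^{\ii uZ}|\le\frac{|u|^3\,\E|Z|^3}{6(1-su^2/2)}.
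\end{equation}

\begin{lemma}\label{lem:pointwise}
Let $0<t\le7/4$ and $j\ge0$.
\begin{enumerate}
\item For $|u|\le\frac12$ we have $\Psi(\theta)=\exp(-vu^2/2+\xi+\ii\psi)$, where $\xi,\psi$ are real, $|\xi|\le vu^4/2$ and $|\psi|\le v|u|^3/\sqrt3$.
\item For $|\theta|\le\pi$ we have $|\Psi(\theta)|\le\exp\big(-0.3v\,u^2/(1+u^2)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z=(X-\mu)/L$, whose variance is $s=\tau^2/L^2\le\frac43$. As $|\varphi|^2=\E\cos\theta(X-X')$, Lemma \ref{lem:moments}(3) gives
$$1-su^2\le|\varphi|^2\le1-su^2+su^4.$$
Since $\log(1-y)\ge-y-\frac34y^2$ for $0\le y\le\frac13$, we obtain $\big|\log|\varphi|+su^2/2\big|\le su^4/2$. Lemma \ref{lem:moments}(3) also says that $2\E Z^4+6s^2\le24s$. By the Cauchy--Schwarz inequality,
$$\E|Z|^3\le\sqrt{s(12s-3s^2)}\le\sqrt{12}\,s(1-s/8).$$
So \eqref{eq:cf} gives $|\arg(\varphi e^{-\ii\mu\theta})|\le s|u|^3/\sqrt3$.

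Next let $s'=F_2/L^2$. The real part of $F_0(\varphi-1)-\ii F_1\theta$ differs from $-s'u^2/2$ by at most $F_4\theta^4/24\le s'u^4/2$. Its imaginary part is at most $F_3|\theta|^3/6\le s'|u|^3/\sqrt3$ in absolute value, because $F_3^2\le F_2F_4\le12L^2F_2^2$. As $v=js+s'$, part (1) follows.

(2) We may assume that $\theta\ne0$. Define $\Omega$ by
$$\frac1\Omega=\frac1{4\sin^2(\theta/2)}+\frac r{(1-r)^2}.$$
Let $\varphi_1(\theta)=(1-r)e^{\ii\theta}/(1-re^{\ii\theta})$. Direct calculation shows that
$$1-|\varphi_1|^2=\frac{r\,\Omega}{(1-r)^2},\qquad\sum_{a\ge1}r^a(1-\cos a\theta)=\frac{r(1+r)\,\Omega}{2(1-r)^3}.$$
Since $\sigma_{-1}\ge1$, we can write $\varphi=\alpha\varphi_1+(1-\alpha)\varphi_2$, with $\alpha=r/((1-r)F_0)\in(0,1)$ and $|\varphi_2|\le1$. By convexity and Lemma \ref{lem:moments}(2),
$$1-|\varphi|^2\ge\alpha(1-|\varphi_1|^2)\ge0.6\tau^2\Omega,\qquad F_0(1-\Re\varphi)\ge\sum_{a\ge1}r^a(1-\cos a\theta)\ge0.3F_2\Omega.$$
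Hence $|\Psi|\le e^{-0.3V\Omega}$. The function $\sin^{-2}y-y^{-2}$ increases on $(0,\pi/2]$, and $L^2-t^{-2}\ge\frac17+\frac1{64}>\frac14-\frac1{\pi^2}$. Therefore
$$\frac1\Omega\le\frac1{\theta^2}+\frac14-\frac1{\pi^2}+\frac1{t^2}\le\frac1{\theta^2}+L^2,$$
that is, $V\Omega\ge vu^2/(1+u^2)$.
\end{proof}

The large parameter in our estimates is $v$, which we now bound from below.

\begin{lemma}\label{lem:v}
Suppose that $0<t\le7/4$ and $j\mu+F_1+\kappa\ge1000$. Then $v\ge70$ and $v\ge\pi L$. Moreover, $v$ is at least $81$, $103$, $197$, $273$ when $L$ is at most $9$, $6$, $2.5$, $1$ respectively.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:moments}(1) and parts (1) and (2) of Lemma \ref{lem:modular},
\begin{align*}
V&\ge(0.6L-0.285)j\mu+2LF_1\\
&\ge(0.6L-0.285)(1000-2.3L)+(1.4L+0.285)F_1\\
&\ge600L-285+2.3L^3-2.4L^2.
\end{align*}
Thus $v\ge v_0(L):=600/L-285/L^2+2.3L-2.4$.

For $L\ge13$ we have $v_0(L)\ge2\sqrt{1380}-285/169-2.4>70$. On $[1,13]$ the function $v_0$ decreases, because $L^3v_0'(L)=2.3L^3-600L+570$ is convex and negative at both endpoints. We have $v_0(9)>81$, $v_0(6)>103$ and $v_0(2.5)>197$. On $[39/56,1]$ the expression $600/L-285/L^2$ is concave in $1/L$, and exceeds $273.9$ at both endpoints. So $v_0>273$ there.

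Finally, $v\ge F_2/L^2\ge2\zeta(2)L-2$, so $\pi L\le\frac3\pi(v+2)\le v$.
\end{proof}

Call a continuous function $w:[-\pi,\pi]\to\mathbb C$ \emph{admissible} if $|w|\le1$ everywhere, and
$$|w(\theta)|\ge1-\tfrac43u^2,\qquad|\arg w(\theta)|\le4|u|^3\qquad\text{whenever }|u|\le\tfrac12.$$

\begin{lemma}\label{lem:integral}
Under the hypotheses of Lemma \ref{lem:v}, for every admissible $w$ we have
$$\Re\int_{-\pi}^\pi\theta^2w\Psi\,d\theta\ge\frac{\sqrt{2\pi}}{V^{3/2}}\Big(1-\frac{55}v\Big),\qquad\int_{-\pi}^\pi|\Psi|\,d\theta\le\frac{\sqrt{2\pi}}{V^{1/2}}\Big(1+\frac4v\Big).$$
\end{lemma}
\begin{proof}
We integrate in $u$, and split the range at $U=(4/v)^{1/4}$. Note that $U^2=2/\sqrt v<0.24$.

\emph{The range $|u|\ge U$.} We claim that
\begin{equation}\label{eq:tail}
J:=\frac{v^{3/2}}{\sqrt{2\pi}}\int_{U\le|u|\le\pi L}u^2|\Psi|\,du\le\frac{21.6}v.
\end{equation}
We apply Lemma \ref{lem:pointwise}(2) and $\pi L\le v$, and cut $[U,v]$ at $1$, $2$ and $10$. On $[U,1]$ we substitute $y=u^2/(1+u^2)$, which runs from $y_0=2/(2+\sqrt v)$ to $\frac12$. Then $u^2du=N(y)\,dy$, where $N(y)=\frac12y^{1/2}(1-y)^{-5/2}$. The function $N'/N$ is convex. Its endpoint values are $3+\sqrt v/4+5/\sqrt v$ and $6$, both less than $v/10$. Hence
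$$\int_{y_0}^{1/2}N(y)e^{-0.3vy}\,dy\le\frac5vN(y_0)e^{-0.3vy_0}=\frac5{2v}U(1+U^2)^2e^{-0.3vy_0}.$$
On each of the other three intervals we bound the exponential by its value at the left endpoint. This gives
$$J\le\frac{5v^{1/4}}{\sqrt\pi}\Big(1+\frac2{\sqrt v}\Big)^2e^{-0.6v/(2+\sqrt v)}+\sqrt{\frac2\pi}\,v^{3/2}\Big(\frac73e^{-0.15v}+\frac{992}3e^{-0.24v}+\frac{v^3}3e^{-0.297v}\Big).$$
At $v=70$ the four terms are less than $0.218$, $0.031$, $0.008$ and $0.051$. Logarithmic differentiation shows that each term, multiplied by $v$, decreases for $v\ge70$. Since $70\cdot0.308<21.6$, we get \eqref{eq:tail}.

\emph{The range $|u|\le U$.} Put $R=vu^4/2\le2$ and $S=0.64v|u|^3$. As $1/\sqrt3+4/70<0.64$, Lemma \ref{lem:pointwise}(1) lets us write
$$w\Psi=|w|\,e^{-vu^2/2}e^{\xi+\ii\omega},\qquad|\xi|\le R,\quad|\omega|\le S.$$
We have $e^R\le1+R+1.1R^2$ because $R\le2$, and $1.1R^2\le S^2/6$ because $u^2<0.24$. We claim that
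\begin{equation}\label{eq:cos}
e^\xi\cos\omega\ge1-R-S^2/2.
\end{equation}
If $\cos\omega\ge0$, this follows from $e^\xi\cos\omega\ge\cos\omega-R$. Otherwise $S>\pi/2$ and $|\cos\omega|\le\min(1,S-\pi/2)$, so
$$e^\xi|\cos\omega|\le R+\min(1,S-\pi/2)\,(1+S^2/6).$$
If $S^2\ge6$, the last product is at most $1+S^2/6\le S^2/2-1$. If $S^2<6$, it is at most $2S-\pi\le S^2/2-1$. This proves \eqref{eq:cos}. Since $1-\frac43u^2\le|w|\le1$, we deduce that
$$\Re(w\Psi)\ge e^{-vu^2/2}\Big(1-\frac43u^2-\frac v2u^4-0.2048\,v^2u^6\Big)\qquad(|u|\le U).$$
The right side is negative for $|u|\ge U$, so we may integrate it over all of $\mathbb R$ to get
$$\frac{v^{3/2}}{\sqrt{2\pi}}\Re\int_{-U}^Uu^2w\Psi\,du\ge1-\frac{4+7.5+21.504}v.$$
Together with \eqref{eq:tail}, this gives the first inequality of the lemma.

For the second, we use $|\Psi|\le e^{-vu^2/2}(1+R+1.1R^2)$ for $|u|\le U$, and $1\le u^2/U^2$ for $|u|\ge U$. We obtain
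\[\frac{v^{1/2}}{\sqrt{2\pi}}\int_{-\pi L}^{\pi L}|\Psi|\,du\le1+\frac3{2v}+\frac{1.1\cdot105}{4v^2}+\frac{J}{2\sqrt v}\le1+\frac4v.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $n>1000$ and $k-1<10n/13$}
It remains to choose the radius $r$ and the function $w$.

\begin{lemma}\label{lem:saddle}
Let $n>1000$ and $0\le j\le10(n+1)/13$. Then each of the equations $j\mu+F_1+\kappa=n$ and $j\mu+F_1=n$ has a solution $t\in(0,7/4]$.
\end{lemma}
\begin{proof}
Both left sides are continuous in $t$ and tend to infinity as $t\to0$. At $t=7/4$ we have $F_0>r+\frac32r^2+\frac43r^3+\frac74r^4>0.2276$, and $F_1<0.2932$ by \eqref{eq:F1}. Hence $\mu<1.29$ and $F_1+\kappa<2$ there, and so $j\mu+F_1+\kappa<\frac{129}{130}(n+1)+2<n$.
\end{proof}

\begin{lemma}\label{lem:w}
For $0<t\le7/4$, the function $w(\theta)=\Big(\dfrac{\varphi(\theta)-1}{\ii\mu\theta}\Big)^2e^{-\ii\kappa\theta}$, with $w(0)=1$, is admissible.
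\end{lemma}
\begin{proof}
Let $Y\ge0$ be a random variable with density $\Pr(X>y)/\mu$. Its characteristic function is $(\varphi-1)/(\ii\mu\theta)$, and $\E Y^l=F_{l+1}/((l+1)F_1)$. In particular $\E Y=\kappa/2$. Thus $w=(\E e^{\ii uZ})^2$, where $Z=(Y-\E Y)/L$, and so $|w|\le1$. By Lemmas \ref{lem:ram} and \ref{lem:modular},
$$\Var Y=\frac{F_3}{3F_1}-\frac{\kappa^2}4\le\frac{\kappa^2}4\le\frac43L^2,\qquad\E|Y-\E Y|^3\le\E Y^3+(\E Y)^3\le3L^2\kappa+\frac{\kappa^3}8\le9L^3.$$
For $|u|\le\frac12$, the bounds \eqref{eq:cf} now give $|w|\ge1-\frac43u^2$ and $|\arg w|\le3.6|u|^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite[Section 4]{HN19} and Section \ref{sec:large}, we may assume that $n>1000$ and that $j=k-1$ is less than $10n/13$. Then $m=n-j-1>230$. By Lemma \ref{lem:saddle} we can choose $t\le7/4$ with
\begin{equation}\label{eq:saddle}
j\mu+F_1+\kappa=n.
\end{equation}
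Cauchy's formula on $|q|=r$, applied to \eqref{eq:B}, gives
$$B_{n,j+l}=CF_0^l\int_{-\pi}^\pi\varphi^l\,\Psi\,e^{-\ii\kappa\theta}\,d\theta\qquad(l=0,1,2),$$
where $C=F_0^je^{F_0}r^{-n}/(2\pi)>0$. Let $w$ be as in Lemma \ref{lem:w}, and put $\Lambda=\mu^2m/V$. By Lemma \ref{lem:integral},
\begin{align*}
\frac{2F_0B_{n,k}-B_{n,k+1}-(1+\frac1m)F_0^2B_{n,k-1}}{CF_0^2}
&=\mu^2\int_{-\pi}^\pi\theta^2w\Psi\,d\theta-\frac1m\int_{-\pi}^\pi\Psi e^{-\ii\kappa\theta}\,d\theta\\
&\ge\frac{\sqrt{2\pi}}{mv\sqrt V}\big((\Lambda-1)(v-55)-59\big).
\end{align*}
If this is positive, then \eqref{eq:goal} follows from the AM--GM inequality. So it suffices to show that
\begin{equation}\label{eq:final}
(\Lambda-1)(v-55)>59.
\end{equation}

Since $\kappa\ge1$, equation \eqref{eq:saddle} gives $m\ge j(\mu-1)+F_1$. By Lemmas \ref{lem:ram} and \ref{lem:moments}(1),
$$V\le j\mu(\mu-1)+(2\mu-1)F_1\le\mu m+(\mu-1)F_1\le(2\mu-1)m.$$
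We also have $\mu\ge(\kappa+1)/2\ge L+\frac12$. We thus get two lower bounds:
\begin{align}
\Lambda-1&\ge\frac{\mu^2}{2\mu-1}-1\ge\frac\mu2-\frac34\ge\frac{L-1}2,\label{eq:La}\\
\Lambda-1&\ge\frac{\mu^2}{\mu+(\mu-1)F_1/m}-1\ge\Big(1-\frac{F_1}m\Big)(\mu-1)\ge\Big(1-\frac{\zeta(2)L^2}{230}\Big)(\mu-1).\label{eq:Lb}
\end{align}
For $L\ge6$ we use \eqref{eq:La}. For $1\le L\le6$ we use \eqref{eq:Lb} with $\mu-1\ge L-\frac12$. For $L\le1$ we have $F_1+\kappa<4$, so \eqref{eq:saddle} gives $\mu>1.3(n-4)/n>1.294$, and we use \eqref{eq:Lb} again. Combining these bounds with Lemma \ref{lem:v}, we arrive at the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
range of $L$ & $[\frac{39}{56},1]$ & $[1,2.5]$ & $[2.5,6]$ & $[6,9]$ & $[9,\infty)$\\
\hline
lower bound for $\Lambda-1$ & $0.29$ & $0.47$ & $1.4$ & $2.5$ & $4$\\
\hline
lower bound for $v-55$ & $218$ & $142$ & $48$ & $26$ & $15$\\
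\hline
\end{tabular}
\end{center}
In every column the product is at least $60$. This proves \eqref{eq:final}, and with it the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:vertical}}\label{sec:vertical}
Let $n>1000$, and now take $j=k$. We must show that $B_{n,k}^2>B_{n-1,k}B_{n+1,k}$.

Suppose first that $k\ge10(n+1)/13$. Then $j\ge770$, and $i=n-k+1$ satisfies $1\le i\le0.3j$. The desired inequality is the statement $\rho_{i-1}<\rho_i$ of Lemma \ref{lem:ratio}.

Otherwise, Lemma \ref{lem:saddle} provides $t\le7/4$ with $j\mu+F_1=n$. The function $w(\theta)=(2-2\cos\theta)/\theta^2$ is real and satisfies $0<1-\theta^2/12\le w\le1$ on $[-\pi,\pi]$. As $L\ge\frac14$, it is admissible. With $C=F_0^je^{F_0}r^{-n}/(2\pi)$, Cauchy's formula and Lemma \ref{lem:integral} give
$$2B_{n,k}-r^{-1}B_{n-1,k}-rB_{n+1,k}=C\int_{-\pi}^\pi\theta^2w\Psi\,d\theta>0,$$
because $v\ge70$. The AM--GM inequality completes the proof.\qed

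\begin{remark}
Theorem \ref{thm:vertical} reduces Hong and Zhang's suggestion on log-concavity in $n$ to the pairs $2\le k\le n\le1000$. We have not carried out this finite check.
\end{remark}

\end{document}
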